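\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Hx}{\mathbb H}

\title[The exhaustion of the hexablock]{A Short Proof that the Hexablock
has a Strongly Linearly Convex Exhaustion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edigarian's theorem that the superlevel sets of an
explicit function $F$ exhaust the hexablock by real-analytic strongly
linearly convex domains. By the triangle inequality and the inequality of
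arithmetic and geometric means, $\sqrt F$ is a minimum of Hermitian forms of
signature $(1,4)$. This one fact makes the superlevel sets regular, connected
and strongly linearly convex, and no derivative of $F$ has to be computed.
The proof applies unchanged to every complex affine section. In particular,
it shows that the hexablock, the pentablock, the tetrablock and the
symmetrized bidisc are Lempert domains.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Lempert's theorem and strong linear convexity}
For a domain $D\subset\C^n$, write $c_D\le k_D\le\ell_D$ for the
Carath\'eodory distance, the Kobayashi distance and the Lempert function, and
$\gamma_D\le\kappa_D$ for the Carath\'eodory--Reiffen and Kobayashi--Royden
metrics; definitions can be found in \cite{JP}. A \emph{Lempert domain} is a
taut domain on which $c_D=\ell_D$.

Suppose that $D$ is bounded and has a $C^2$ defining function $r$. It is
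\emph{strongly linearly convex} if
\[
 \mathcal L_r(X):=\sum_{j,k}r_{z_j\bar z_k}(y)X_j\bar X_k
 \;>\;|\mathcal H_r(X)|,\qquad
 \mathcal H_r(X):=\sum_{j,k}r_{z_jz_k}(y)X_jX_k,
\]
whenever $y\in\partial D$, $X\ne0$ and $\partial r(y)X=0$. For such a domain,
with $n\ge2$, Lempert's theorem \cite{L81,L84}, \cite[Theorem~1.3]{KW} states
that
\begin{equation}\label{eq:lempert}
 c_D=k_D=\ell_D,\qquad \gamma_D=\kappa_D .
\end{equation}
These equalities pass to increasing unions. Strongly linearly convex
exhaustions were constructed for bounded $\C$-convex domains with $C^2$
boundary by Jacquet \cite{Jac}, and with $C^{1,\alpha}$ boundary,
$\alpha>1/2$, by Edigarian \cite{EdC}. The domains below have nonsmooth
boundaries.

\subsection{The hexablock and its relatives}
The symmetrized bidisc is the domain
\[
 \mathbb G_2=\{(\mu_1+\mu_2,\mu_1\mu_2):\mu_1,\mu_2\in\D\},
\]
where $\D$ is the unit disc. Its Lempert property is due to Agler--Young
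\cite{AY} and Costara \cite{Cos}, and Pflug and Zwonek \cite{PZ} found a
strongly linearly convex exhaustion of it.

For $x\in\C^3$ and $\lambda\in\overline\D^{\,2}$ let
\[
 h_x(\lambda)=1-x_1\lambda_1-x_2\lambda_2+x_3\lambda_1\lambda_2,\qquad
 w(\lambda)=\sqrt{(1-|\lambda_1|^2)(1-|\lambda_2|^2)}.
\]
The tetrablock $\E$ of Abouhajar, White and Young \cite{AWY} consists of the
points $x$ for which $h_x$ has no zero in $\overline\D^{\,2}$. Edigarian,
Kosi\'nski and Zwonek \cite{EKZ} showed that it is a Lempert domain. The
pentablock of Agler, Lykova and Young \cite{ALY} and the hexablock of Biswas,
Pal and Tomar \cite{BPT} are
\begin{align*}
 \mathbb P&=\{(T_{21},\operatorname{tr}T,\det T):T\in M_2(\C),\ \|T\|<1\},\\
 \Hx&=\Bigl\{(a,x)\in\C\times\E:\
       |a|<\inf_{\lambda\in\D^2}\frac{|h_x(\lambda)|}{w(\lambda)}\Bigr\}.
\end{align*}
Edigarian \cite{Ed} recently proved that these two are Lempert domains as
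well, by exhausting $\Hx$ and realizing the other three domains as linear
sections of it.

\subsection{Main result}
In the notation of \cite{Ed}, let
\begin{gather*}
 q=x_1x_2-x_3,\qquad K=1-|x_1|^2-|x_2|^2+|x_3|^2,\qquad
 \Delta=K^2-4|q|^2,\\
 V=\tfrac12\bigl(K+\sqrt\Delta\bigr),\qquad
 F=\sqrt\Delta\,\bigl(V-|a|^2\bigr).
\end{gather*}
We shall see that $F$ is positive and real-analytic on $\Hx$. Our purpose is
to give a short proof of the following theorem.

\begin{theorem}\label{thm:main}
For $0<\varepsilon<1$, the set $D_\varepsilon=\{z\in\Hx:F(z)>\varepsilon\}$
is bounded and connected, and its boundary is real-analytic and strongly
linearly convex. The union of the $D_\varepsilon$ is $\Hx$, and
\[
 \overline{D_\varepsilon}\subset D_{\varepsilon'}\Subset\Hx
 \qquad(0<\varepsilon'<\varepsilon<1).
\]
If a complex affine subspace $S\subset\C^4$ of positive dimension meets
$D_\varepsilon$, then $D_\varepsilon\cap S$ is also a bounded domain in $S$
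with real-analytic strongly linearly convex boundary.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $D$ be a nonempty section of $\Hx$ by a complex affine subspace of
dimension at least two. Then $D$ has a compactly nested exhaustion by bounded
real-analytic strongly linearly convex domains, is hyperconvex and taut, and
satisfies \eqref{eq:lempert}. This applies in particular to $\Hx$,
$\mathbb P$, $\E$ and $\mathbb G_2$.
\end{corollary}

Both statements are Edigarian's \cite[Theorem~1.1 and Corollary~1.2]{Ed},
except that he treats only $\Hx$ and the three classical sections. His proof
moves a point to a normal form by projective automorphisms, follows the level
function through this change, expands $F$ to second order, and estimates the
two complex Hessians. Further arguments, using a circle action and symmetries
of the sections, then exclude critical points.

We replace these steps by a global inequality. Each of the two factors of $F$
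lies below a Hermitian form with only one positive square, and it is the same
square for both. Their geometric mean $\sqrt F$ therefore lies below a
weighted arithmetic mean of the two forms, which again has only one positive
square. The parameters can be chosen to give equality at any prescribed
point.

Several ingredients are borrowed. The matrix product \eqref{eq:m} with its
two invariants, the deduction of connectedness from uniqueness of the
critical point, and the identification of the sections are taken from
\cite{Ed}. The extremal problem in Lemma~\ref{lem:base} was studied in
\cite[Proposition~2.1]{BPT}, following \cite{ALY}, and the description
\eqref{eq:E} of $\E$ goes back to \cite[Theorem~2.2]{AWY}. Touching a
function from above by squared moduli of affine functions is a known route to
linear convexity; it is applied to the squared boundary distance in
\cite{EdC}, which builds on Jacquet's work. Our contribution is the majorant
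of Proposition~\ref{prop:Q} and its use. All the ingredients of
Theorem~\ref{thm:main} are proved below.

Section~\ref{sec:factors} bounds the two factors, Section~\ref{sec:majorant}
combines the bounds, and Section~\ref{sec:levels} deduces the theorem.
Sections~\ref{sec:hyper} and~\ref{sec:metrics} are devoted to the corollary.

\section{The two factors of \texorpdfstring{$F$}{F}}\label{sec:factors}

For $\lambda\in\D^2$ and $x\in\C^3$ define $m_j=m_j(\lambda,x)$ by
\begin{equation}\label{eq:m}
 \begin{pmatrix}m_0&m_2\\ m_1&m_3\end{pmatrix}
 =\frac1{w(\lambda)}
 \begin{pmatrix}1&\lambda_1\\ \bar\lambda_1&1\end{pmatrix}
 \begin{pmatrix}1&-x_2\\ -x_1&x_3\end{pmatrix}
 \begin{pmatrix}1&\bar\lambda_2\\ \lambda_2&1\end{pmatrix}.
\end{equation}
Thus $m_0=h_x/w$. The outer matrices are invertible, so for fixed $\lambda$
the $m_j$ form a basis of the complex affine functions of $x$. We have
\begin{equation}\label{eq:inv}
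 -q=m_0m_3-m_1m_2,\qquad K=|m_0|^2-|m_1|^2-|m_2|^2+|m_3|^2 .
\end{equation}
For the first identity take determinants. For the second apply
\[
 |\xi+\alpha\eta|^2-|\bar\alpha\xi+\eta|^2
 =(1-|\alpha|^2)(|\xi|^2-|\eta|^2)
\]
to the columns with $\alpha=\lambda_1$, and then to the rows with
$\alpha=\lambda_2$.

By the triangle inequality, $\pm|q|\le\pm|m_0m_3|+|m_1m_2|$. Since
$2|m_1m_2|\le|m_1|^2+|m_2|^2$, we obtain, for both signs,
\begin{equation}\label{eq:key}
 K\pm2|q|\le\bigl(|m_0|\pm|m_3|\bigr)^2,
 \qquad\text{with equality if }m_1=m_2=0 .
\end{equation}

\begin{lemma}\label{lem:base}
Let $x\in\E$. Then $|m_3|<|m_0|$ for all $\lambda\in\D^2$. The function
$\lambda\mapsto|m_0|$ attains its minimum on $\D^2$, and $m_1=m_2=0$ at any
point where it does so. Furthermore,
\begin{equation}\label{eq:E}
 \E=\{x\in\C^3:|x_3|<1,\ K>2|q|\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h_x(t,t)=(1-\mu_1t)(1-\mu_2t)$. There is no zero with $|t|\le1$, so
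$|x_3|=|\mu_1\mu_2|<1$. The function
\[
 \frac{\overline{m_3}}{m_0}
 =\frac{\lambda_1\lambda_2-\bar x_1\lambda_2-\bar x_2\lambda_1+\bar x_3}
       {h_x(\lambda)}
\]
extends holomorphically past $\overline\D^{\,2}$. It is unimodular on the
torus, where the numerator is $\lambda_1\lambda_2\overline{h_x(\lambda)}$,
and it equals $\bar x_3$ at $0$. The maximum principle gives $|m_3|<|m_0|$ on
$\D^2$.

Since $|m_0|=|h_x|/w$ tends to $\infty$ at $\partial\D^2$, it has a minimum.
There $m_1=m_2=0$, because
\[
 \frac{\partial}{\partial\lambda_j}\log|m_0|^2
 =\frac1{h_x}\frac{\partial h_x}{\partial\lambda_j}
   +\frac{\bar\lambda_j}{1-|\lambda_j|^2}
 =\frac{m_j}{(1-|\lambda_j|^2)\,m_0},\qquad j=1,2.
\]
Evaluating at the minimum, we get $K-2|q|=(|m_0|-|m_3|)^2>0$.

Conversely, let $x$ belong to the right-hand side of \eqref{eq:E}. By
\eqref{eq:key}, $|m_0|-|m_3|$ has no zero in $\D^2$, and it is positive at
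$\lambda=0$. It is therefore positive throughout, so $h_x\ne0$ on $\D^2$. The
conditions on $x$ are open, so we may apply this to $(tx_1,tx_2,t^2x_3)$ for
some $t>1$. Then $h_x\ne0$ on $t\D^2$, and $x\in\E$.
\end{proof}

\begin{lemma}\label{lem:factors}
For $x\in\E$ and $\lambda\in\D^2$,
\begin{equation}\label{eq:factors}
 0<\sqrt\Delta\le|m_0|^2-|m_3|^2,\qquad
 V\le|m_0|^2-\tfrac12|m_1|^2-\tfrac12|m_2|^2 .
\end{equation}
Both upper bounds are attained when $\lambda$ minimizes $|m_0|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:base}, $K\pm2|q|>0$ and $|m_0|>|m_3|$. Multiplying the two
inequalities \eqref{eq:key} thus gives the first bound. Averaging it with the
formula \eqref{eq:inv} for $K$ gives the second. At a minimum of $|m_0|$ we
have $m_1=m_2=0$, so \eqref{eq:key} holds with equality.
\end{proof}

In particular, $V=\min_\lambda|m_0|^2$ on $\E$. Hence $\Hx$ is the open set
\begin{equation}\label{eq:H}
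 \Hx=\{(a,x):|x_3|<1,\ K>2|q|,\ |a|^2<V\},
\end{equation}
and $F$ is positive and real-analytic on it.

\section{A Hermitian majorant}\label{sec:majorant}

\begin{proposition}\label{prop:Q}
For each $y\in\Hx$ there is a basis $f_0,\dots,f_4$ of the complex affine
functions on $\C^4$ such that
\[
 \sqrt F\le Q:=|f_0|^2-|f_1|^2-\dots-|f_4|^2\quad\text{on }\Hx,
\]
with equality at $y$.
\end{proposition}

\begin{proof}
For $\lambda\in\D^2$ and $t>0$, the inequality of arithmetic and geometric
means and \eqref{eq:factors} give, on $\Hx$,
\begin{equation}\label{eq:Q}
\begin{split}
 \sqrt F&\le\frac t2\sqrt\Delta+\frac1{2t}\bigl(V-|a|^2\bigr)\\
 &\le\frac{t+t^{-1}}2|m_0|^2-\frac{|m_1|^2+|m_2|^2}{4t}
       -\frac t2|m_3|^2-\frac{|a|^2}{2t}.
\end{split}
\end{equation}
Choose $t$ so that $t^2\sqrt\Delta=V-|a|^2$ at $y$, and choose $\lambda$ to
minimize $|m_0|$ at $y$. Then both steps are equalities at $y$. The $f_j$ are
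suitable positive multiples of $m_0,m_1,m_2,m_3,a$.
\end{proof}

\begin{lemma}\label{lem:drop}
For each $y\in\Hx$ there is $\delta>0$ such that
\begin{equation}\label{eq:drop}
 \sqrt{F(y+X)}\le\sqrt{F(y)}-\delta\|X\|^2
\end{equation}
for all $X\in\C^4$ with $\partial F(y)X=0$ and $y+X\in\Hx$.
\end{lemma}

\begin{proof}
Take $f=(f_0,\dots,f_4)$ and $Q$ from Proposition~\ref{prop:Q}, and equip
$\C^5$ with the Hermitian form $[u,v]=u_0\bar v_0-\sum_{j=1}^4u_j\bar v_j$.
Put $u=f(y)$ and $v=f(y+X)-f(y)$. The map $X\mapsto v$ is linear, and it is
injective because the $f_j$ are a basis.

The smooth function $Q-\sqrt F$ has a minimum at $y$, so $\partial F(y)X=0$
implies $[v,u]=\partial Q(y)X=0$. Also $[u,u]=\sqrt{F(y)}>0$. A form of
signature $(1,4)$ is negative definite on the orthogonal complement of a
positive vector. Hence $[v,v]\le-\delta\|X\|^2$ with $\delta>0$ independent
of $X$, and
\[
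 \sqrt{F(y+X)}\le Q(y+X)=[u,u]+[v,v]\le\sqrt{F(y)}-\delta\|X\|^2 .\qedhere
\]
\end{proof}

\section{Compactness, connectedness, and convexity}\label{sec:levels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At $\lambda=0$ we have $(m_0,m_1,m_2,m_3)=(1,-x_1,-x_2,x_3)$. So
\eqref{eq:Q} with $t=1$ shows that $\Hx$ is bounded, and \eqref{eq:factors}
gives $\sqrt\Delta\le1-|x_3|^2$. The formulas for $\sqrt\Delta$, $V$ and $F$
are continuous on $\overline\Hx$. At a point of $\partial\Hx$, one of the
three inequalities in \eqref{eq:H} becomes an equality. In the first two
cases $\Delta=0$, and in the third $V=|a|^2$. Thus $F=0$ on $\partial\Hx$,
and $\{F\ge\varepsilon\}$ is a compact subset of $\Hx$. As $F>0$ on $\Hx$,
the assertions about the union and the nesting follow.

Let $S$ be a complex affine subspace of positive dimension meeting
$D_\varepsilon$. This includes $S=\C^4$, since $F(0)=1$. If $y\in\Hx\cap S$
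is a critical point of $F|_S$, then \eqref{eq:drop} applies to every $X$ with
$y+X\in\Hx\cap S$, so $y$ is the strict global maximum of $F$ on $\Hx\cap S$.
There is thus at most one critical point, and it lies in $D_\varepsilon$.
Consequently $r=\sqrt\varepsilon-\sqrt F$ is a real-analytic defining
function for $D_\varepsilon\cap S$ in $S$. Each component of
$D_\varepsilon\cap S$ contains a critical point of $F|_S$, namely a maximum
of $F$ over its closure. So $D_\varepsilon\cap S$ is connected.

Finally, let $X\ne0$ be complex tangent to the boundary of
$D_\varepsilon\cap S$ at $y$. Then $\partial F(y)X=0$. For small
$\zeta\in\C$, \eqref{eq:drop} and Taylor's formula give
\[
 \delta|\zeta|^2\|X\|^2\le r(y+\zeta X)
 =|\zeta|^2\mathcal L_r(X)
  +\operatorname{Re}\bigl(\zeta^2\mathcal H_r(X)\bigr)+o(|\zeta|^2).
\]
Letting $\zeta\to0$ along a ray on which $\zeta^2\mathcal H_r(X)\le0$, we
conclude that $\mathcal L_r(X)-|\mathcal H_r(X)|\ge\delta\|X\|^2>0$.
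\end{proof}

\section{Hyperconvexity}\label{sec:hyper}

\begin{proposition}\label{prop:U}
The function
\[
 U=\max\bigl\{|x_1|,\ |x_2|,\ |q|/V,\ |a|^2/V\bigr\}-1
\]
is continuous, negative and plurisubharmonic on $\Hx$, and tends to $0$ at
$\partial\Hx$.
\end{proposition}

\begin{proof}
Since $1/V=\max_\lambda|m_0|^{-2}$, the continuous function $U+1$ is a
supremum of moduli of holomorphic functions, hence plurisubharmonic. We have
$|q|<K/2<V$ and $|a|^2<V$ by \eqref{eq:H}, and $|x_1|,|x_2|<1$ because
$h_x(\lambda_1,0)$ and $h_x(0,\lambda_2)$ do not vanish on $\overline\D$. So
$U<0$.

Consider a point of $\partial\Hx$, where $F=0$ and $2|q|\le K\le2V$. If $V>0$
there, then either $|a|^2=V$, or $\Delta=0$ and so $|q|=V$. If $V=0$, then
$q=0$ and $0=K=(1-|x_1|^2)(1-|x_2|^2)$. In each case one of the four entries
of the maximum tends to $1$.
\end{proof}

\section{Sections and their invariant distances}\label{sec:metrics}

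\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $D=\Hx\cap S$. By Theorem~\ref{thm:main}, the sets
$\Omega_j=D_{2^{-j}}\cap S$, for large $j$, form the required exhaustion; in
particular $D$ is connected. The restriction of $U$ shows that $D$ is
hyperconvex, and every bounded hyperconvex domain is taut \cite{KR}.

The passage to the limit is standard. Fix $z,z'\in D$ and take extremal
functions $g_j\in\mathcal O(\Omega_j,\D)$ for $c_{\Omega_j}(z,z')$ with
$g_j(z)=0$. By Montel's theorem and the maximum principle, a subsequence
converges locally uniformly to a function in $\mathcal O(D,\D)$. Hence the
decreasing sequence $c_{\Omega_j}(z,z')$ tends to $c_D(z,z')$. Derivatives
converge too, so the same reasoning gives $\gamma_{\Omega_j}\to\gamma_D$.
Lempert's theorem \eqref{eq:lempert} for $\Omega_j$ yields
\[
 \ell_D\le\ell_{\Omega_j}=c_{\Omega_j}\to c_D,\qquad
 \kappa_D\le\kappa_{\Omega_j}=\gamma_{\Omega_j}\to\gamma_D ,
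\]
which proves \eqref{eq:lempert} for $D$.

It remains to recognize the classical domains as sections, as in \cite{Ed}.
The section $a=0$ is $\E$. Any point with $x_1=x_2$ can be written as
$x=(s/2,s/2,p)$ with $s=\mu_1+\mu_2$, $p=\mu_1\mu_2$ and $\mu_1,\mu_2\in\C$.
Then $q=(\mu_1-\mu_2)^2/4$ and
\[
 K-2|q|=(1-|\mu_1|^2)(1-|\mu_2|^2),\qquad K+2|q|=|1-\bar\mu_2\mu_1|^2 .
\]
By \eqref{eq:E}, $x\in\E$ exactly when $\mu_1,\mu_2\in\D$. So the section
$a=0$, $x_1=x_2$ is a linear image of $\mathbb G_2$. Since
$2\sqrt V=\sqrt{K+2|q|}+\sqrt{K-2|q|}$, the point $(a,x)$ lies in $\Hx$
exactly when $\mu_1,\mu_2\in\D$ and
\[
 2|a|<|1-\bar\mu_2\mu_1|+\sqrt{(1-|\mu_1|^2)(1-|\mu_2|^2)} .
\]
By \cite[Theorem~5.2]{ALY}, these conditions are equivalent to
$(a,s,p)\in\mathbb P$. So the section $x_1=x_2$ is a linear image of
$\mathbb P$.
\end{proof}

\medskip
\noindent\textbf{Use of artificial intelligence.}
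This note, including its proofs, was written by Claude (Anthropic).

\end{document}
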